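\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Fq{\mathbb F_{q}}
\def\Fp{\mathbb F_{p}}
\def\FQ{\mathbb F_{Q}}
\def\Fqn{\mathbb F_{q^n}}
\def\cC{\mathcal C}
\def\cG{\mathcal G}
\def\cL{\mathcal L}
\def\cW{\mathcal W}
\def\cX{\mathcal X}
\def\Tr{\mathrm{Tr}}
\def\E{\mathbb E}

\title{Rigidity of Gabidulin codes under puncturing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which maximum rank distance codes, linear or not, can be punctured to a
Gabidulin code. For every $R<1$, all large $n$, every $q$ and $2\le k\le Rn$, we
prove the following. If an MRD code of $q^{nk}$ matrices of size $n\times n$
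becomes a Gabidulin code when at most $(1-R)^2n/250$ rows are deleted, then it
is itself equivalent to a Gabidulin code. The same holds for every $n$ if the
punctured code has minimum distance $d\ge 3n/4$. For random evaluation points,
with $k$ and $d/n^{2/3}$ large, we show that $kd=n$ is the sharp threshold above
which a Gabidulin code has only the obvious MRD extensions. In these ranges this
settles, for all MRD codes at once, a problem that Sheekey posed for twisted
Gabidulin codes.
\end{abstract}

\section{Introduction}

Let $q$ be a power of a prime $p$, and let $m\le n$. The set $M_{m,n}(\Fq)$ of
$m\times n$ matrices over $\Fq$ is a metric space in which $M$ and $M'$ are at
distance $\mathrm{rank}(M-M')$. A subset with minimum distance $d$ has at most
$q^{nk}$ elements, where $k=m-d+1$ \cite{del}. A subset attaining this bound is
an $(m,n,q;d)$-{\em MRD code}. We do not require codes to be linear. Two codes
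are {\em equivalent} if one is carried to the other by a map
$M\mapsto AM^\theta B+T$, with $A$, $B$ invertible and $\theta$ an automorphism
of $\Fq$, possibly combined with transposition when $m=n$.

The classical examples are the {\em Gabidulin codes} \cite{del,gab} and the
{\em generalized Gabidulin codes} \cite{kg}. They consist of the
$q^r$-polynomials over $\Fqn$ of $q^r$-degree less than $k$, restricted to an
$m$-dimensional $\Fq$-subspace $V$ of $\Fqn$. Here $\gcd(r,n)=1$, and $r=1$ for
Gabidulin codes. Many other square MRD codes are now known, both linear
\cite{ltz,she} and non-linear \cite{cmp,ds,oo}, and they are far from being
classified.

If $\cX\subseteq M_{m',n}(\Fq)$ and $A$ is an $m\times m'$ matrix of rank $m$,
then $A\cX$ is called a {\em puncturing} of $\cX$. This operation preserves the
MRD property but discards information, and it is hard to control its effect on
equivalence \cite[Section 3.4]{survey}. Sheekey \cite[Remark 9]{she} asked
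whether puncturing a generalized twisted Gabidulin code gives a generalized
Gabidulin code. Csajb\'ok and Siciliano \cite{cs} showed that often it does not,
by computing the automorphism groups of certain puncturings with $m\mid n$.
Trombetti and Zhou \cite{tz} studied the nuclei of such codes, and Schmidt and
Zhou \cite{sz} compared different puncturings of a Gabidulin code. All these
arguments start from explicit formulas for both codes under comparison. They
leave the general question open:

\medskip
\noindent{\em If an arbitrary MRD code can be punctured to a Gabidulin code,
must it be a Gabidulin code?}
\medskip

We call $V$ {\em $k$-rigid} if the Gabidulin code on $V$ can be extended by one
row to an MRD code only by adding an evaluation point and a constant. The answer
to the question is yes whenever $V$ is $k$-rigid. For $r=1$, any $q$ and
$2\le k<m<n$, we prove the following.
\begin{itemize}
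\item[(a)] Every $V$ is $k$-rigid if $d\ge 3n/4$.
\item[(b)] Every $V$ is $k$-rigid if $d\ge 17n^{2/3}$ and $n-m\le d^2/(200n)$.
\item[(c)] Almost every $V$ is $k$-rigid if $(k-2)d\ge(1+\varepsilon)n$ and
$d\ge C(\varepsilon)n^{2/3}$. No $V$ is $k$-rigid if $kd\le n-3$.
\end{itemize}
Statement (b) applies at every fixed rate below $1$, and (c) applies even when
almost all of the $n$ rows have been deleted. We prove all three for generalized
Gabidulin codes whose parameter $r$ is not too large. To our knowledge, no
earlier result of this kind covers arbitrary MRD codes.

The closest precedents are in the Hamming metric. Seroussi and Roth \cite{sr}
determined the linear MDS extensions of Reed--Solomon codes whose distance
exceeds roughly half the field size. Non-linear extensions of linear codes were
studied by Alderson, Bruen and Silverman \cite{abs} and by Alderson and G\'acs
\cite{ag}. Our reduction to codes of small dimension is modelled on the induction
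in \cite{sr}. On its own it gives (a), which concerns low rates only.

In Section \ref{sec2} we express extensions in terms of linearized polynomials.
In Section \ref{sec3} we show that the $\Fqn$-linear extensions control all the
others, using the character method that goes back to Delsarte \cite{del}. In
Section \ref{sec4} we attach a plane curve to a linear extension and prove (a).
In Section \ref{sec5} we average over a family of such curves to show that the
subspaces which are not rigid are extremely rare, and we prove (c). In Section
\ref{sec6} we show that a single counterexample to (b) would produce too many of
them.

\section{Linearized polynomials and extensions of MRD codes}\label{sec2}

Put $N=q^n$. Subspaces and dimensions are taken over $\Fq$ unless stated
otherwise. Let $\Tr$ be the trace from $\Fqn$ to $\Fp$, let
$\psi(x)=\exp(2\pi i\,\Tr(x)/p)$, and let $\perp$ refer to the form $\Tr(xy)$.
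We use two standard estimates. The number of $a$-dimensional subspaces of a
$b$-dimensional space is at least $q^{a(b-a)}$ and less than $4q^{a(b-a)}$. Also,
$a\le n$ random elements of $\Fqn$ are linearly independent with probability
greater than $1/4$. All random choices are uniform.

We regard an $m\times n$ matrix as an $\Fq$-linear map $V\to\Fqn$, where
$\dim V=m$. Puncturing is then restriction to a subspace of $V$. A set of $N^k$
such maps is an MRD code if and only if
\begin{equation}\label{mrd}
f\mapsto(f(v_1),\ldots,f(v_k))\ \text{ is a bijection onto }\Fqn^k
\end{equation}
for all linearly independent $v_1,\ldots,v_k\in V$.

Let $\cC$ be an MRD code on $V$, with $m<n$. A function $\varphi:\cC\to\Fqn$
extends each $f\in\cC$ to the map $(v,c)\mapsto f(v)+c\varphi(f)$ on
$V\oplus\Fq$. We call $\varphi$ {\em admissible} if the extended maps form an MRD
code. If $\cC$ is an $\Fqn$-vector space, a {\em functional} on $\cC$ means an
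$\Fqn$-linear map $\cC\to\Fqn$.

Fix a positive integer $r$ coprime to $n$, put $Q=q^r$, and for $k\le n$ let
\[
\cL_k=\{a_0x+a_1x^{Q}+\cdots+a_{k-1}x^{Q^{k-1}}: a_i\in\Fqn\}.
\]
The kernel in $\Fqn$ of a non-zero $f\in\cL_k$ has dimension at most $k-1$
\cite{kg}. Hence, for $V\le\Fqn$ of dimension $m\ge k$, the restrictions to $V$
of the elements of $\cL_k$ form an MRD code $\cG_k(V)$, the generalized Gabidulin
code. We identify it with $\cL_k$.

Each $W\le\Fqn$ of dimension $j<n$ is the kernel of a unique monic
$P_W\in\cL_{j+1}$. If $U\le W$, then $P_W=P_{P_U(W)}\circ P_U$. The adjoint $f^*$
of $f$, defined by $\Tr(yf(x))=\Tr(xf^*(y))$, has the same rank as $f$. Therefore
\begin{equation}\label{adj}
f\mapsto(f^*(\xi_1),\ldots,f^*(\xi_k))\ \text{ is an additive bijection }
\cL_k\to\Fqn^k
\end{equation}
for all linearly independent $\xi_1,\ldots,\xi_k\in\Fqn$.

A functional $\Lambda$ on $\cL_k$ is admissible for $\cG_k(V)$ precisely when it
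raises the rank of every word of minimum rank, that is, when
\begin{equation}\label{adm}
\Lambda(P_W)\notin P_W(V)\quad\text{for all $W\le V$ of dimension $k-1$.}
\end{equation}
The {\em evaluations} are the functionals $f\mapsto f(\gamma)$, with
$\gamma\in\Fqn$. Such an evaluation is admissible if and only if $\gamma\notin V$.
From now on, for $k\ge2$, we say that $V$ is {\em $k$-rigid} if every admissible
functional on $\cG_k(V)$ is an evaluation. Theorem \ref{nonlin} will show that
this agrees with the apparently stronger definition in the Introduction. The
substitution $f(x)\mapsto f(cx)$ shows that $V$ is $k$-rigid if and only if $cV$
is, for any $c\in\Fqn^*$.

To a functional $\Lambda$ on $\cL_k$ we attach the functional
\[
\Delta_\Lambda(f)=\Lambda(f^Q)^{1/Q}-\Lambda(f)
\]
on $\cL_{k-1}$. Applying it to monomials shows that $\Lambda$ is an evaluation if
and only if $\Delta_\Lambda=0$.

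\begin{lemma}\label{delta}
Let $2\le k\le\dim V$, and let $\Lambda$ be a functional on $\cL_k$ that is not
an evaluation. With probability at least $2^{-(k-2)}$, a random tuple in
$V^{k-2}$ is a basis of a subspace $W$ with $\Delta_\Lambda(P_W)\ne0$.
\end{lemma}

\begin{proof}
Put $j=k-2$; the case $j=0$ is clear. Let $D_w(x)\in\cL_{j+1}$ be the Moore
determinant with rows $(w_1^{Q^i},\ldots,w_j^{Q^i},x^{Q^i})$, $0\le i\le j$. It
is a non-zero multiple of $P_W$ if $w=(w_1,\ldots,w_j)$ is a basis of $W$, and it
is zero if the $w_i$ are dependent.

Choose independent $v_0,\ldots,v_j\in V$. The $j+1$ polynomials $D_w$ obtained by
omitting one $v_i$ form a basis of $\cL_{j+1}$, as one sees by evaluating them at
$v_0,\ldots,v_j$. So the $\Fq$-multilinear map $w\mapsto\Delta_\Lambda(D_w)$ is
not zero on $V^j$. Choosing the $w_i$ one at a time, we see that it takes a
non-zero value with probability at least $(1-1/q)^j$.
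\end{proof}

\begin{lemma}\label{descent}
Let $2\le t\le k$, and suppose that $V$ is not $k$-rigid. Then $P_U(V)$ fails to
be $t$-rigid for a proportion at least $1/N$ of the $(k-t)$-dimensional subspaces
$U$ of $V$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be an admissible functional on $\cG_k(V)$ that is not an
evaluation, and define $\Lambda_U(g)=\Lambda(g\circ P_U)$ for $g\in\cL_t$. Each
$(t-1)$-dimensional subspace of $P_U(V)$ equals $P_U(W)$ for some $W$ with
$U\le W\le V$ and $\dim W=k-1$. By (\ref{adm}), $\Lambda_U$ is admissible for
$\cG_t(P_U(V))$.

We have $\Delta_{\Lambda_U}(g)=\Delta_\Lambda(g\circ P_U)$. Hence $\Lambda_U$ is
not an evaluation if $U$ lies in a $(k-2)$-dimensional subspace $W$ with
$\Delta_\Lambda(P_W)\ne0$. Take $U$ to be the span of the first $k-t$ vectors in
Lemma \ref{delta}. It follows that this happens for a proportion at least
$2^{-(k-2)}\ge1/N$ of all $U$.
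\end{proof}

\section{Non-linear extensions of linear MRD codes}\label{sec3}

The first result holds for every $\Fqn$-linear MRD code.

\begin{theorem}\label{fourier}
Let $\cC$ be an $\Fqn$-linear MRD code with $m<n$, let $\varphi:\cC\to\Fqn$ be
any admissible function, and let $\xi\in\Fqn^*$. Then
$f\mapsto\psi(\xi\varphi(f))$ is a complex linear combination of the characters
$f\mapsto\psi(\xi\Lambda(f))$ for which $\Lambda$ is an admissible functional.
\end{theorem}

\begin{proof}
As $\Lambda$ runs over all functionals, $f\mapsto\psi(\xi\Lambda(f))$ runs over
all characters of the additive group of $\cC$. So we must show that
\begin{equation}\label{vanish}
\sum_{f\in\cC}\psi\bigl(\xi(\varphi(f)-\Lambda(f))\bigr)=0
\end{equation}
whenever $\Lambda$ is not admissible.

Let $|\cC|=N^k$. For such a $\Lambda$, the extension of some non-zero $f_0\in\cC$
vanishes on a $k$-dimensional subspace of $V\oplus\Fq$. This subspace is not
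contained in $V$, so it has a basis of the form
$(-\gamma,1),(w_1,0),\ldots,(w_{k-1},0)$. By (\ref{mrd}), the common kernel of
the functionals $f\mapsto f(w_i)$ is $\Fqn f_0$. The functional
$f\mapsto\Lambda(f)-f(\gamma)$ vanishes on this kernel. Therefore
$\Lambda(f)=f(\gamma)+\sum_i\eta_if(w_i)$ for suitable $\eta_i\in\Fqn$.

Now apply (\ref{mrd}) to the code extended by $\varphi$, with the same $k$
vectors. It shows that
\[
f\mapsto(y_0,y_1,\ldots,y_{k-1})
=\bigl(\varphi(f)-f(\gamma),f(w_1),\ldots,f(w_{k-1})\bigr)
\]
is a bijection from $\cC$ onto $\Fqn^k$. Since
$\varphi(f)-\Lambda(f)=y_0-\sum_i\eta_iy_i$, summing over $y_0$ gives
(\ref{vanish}).
\end{proof}

The function in Theorem \ref{fourier} is not zero, so we obtain a rank-metric
counterpart of the theorem of Alderson and G\'acs \cite{ag} for MRD codes.
Non-extendable linear MRD codes are studied in \cite{bgmn}.

\begin{corollary}
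If an $\Fqn$-linear $(m,n,q;d)$-MRD code with $m<n$ is a puncturing of some
$(m+1,n,q;d+1)$-MRD code, then it is a puncturing of an $\Fqn$-linear one.
\end{corollary}

\begin{theorem}\label{nonlin}
Let $k\ge2$, and let $V$ be a $k$-rigid subspace of dimension $m<n$. Then every
admissible function on $\cG_k(V)$ has the form $\varphi(f)=f(\gamma)+c$, with
$\gamma\in\Fqn\setminus V$ and $c\in\Fqn$.
\end{theorem}

\begin{proof}
After subtracting a constant we may assume that $\varphi(0)=0$. Let $\xi\ne0$. By
Theorem \ref{fourier}, $\psi(\xi\varphi(f))$ is a linear combination of the
functions $\psi(\xi f(\gamma))=\psi(\gamma f^*(\xi))$. It therefore depends only
on $f^*(\xi)$. So there is a function $g_\xi:\Fqn\to\Fp$ with $g_\xi(0)=0$ and
\[
\Tr(\xi\varphi(f))=g_\xi(f^*(\xi))\quad\text{for all }f\in\cL_k.
\]
Let $\xi$ and $\eta$ be linearly independent. Since $k\ge2$, (\ref{adj}) shows
that $(f^*(\xi),f^*(\eta))$ takes every value in $\Fqn^2$. The left-hand side
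above is additive in $\xi$, and so
\[
g_{\xi+\eta}(x+y)=g_\xi(x)+g_\eta(y)\quad\text{for all }x,y\in\Fqn.
\]
Setting $y=0$ and then $x=0$ gives $g_\xi=g_{\xi+\eta}=g_\eta$, and this function
is additive. Two dependent non-zero elements are both independent of some third
element, so all the $g_\xi$ coincide. Write $g_\xi(x)=\Tr(\gamma x)$. Then
$\Tr(\xi\varphi(f))=\Tr(\xi f(\gamma))$ for all $\xi$, whence
$\varphi(f)=f(\gamma)$. Admissibility gives $\gamma\notin V$.
\end{proof}

\begin{corollary}\label{recover}
Let $2\le k<m<m'\le n$, and let $V$ be a $k$-rigid subspace of dimension $m$. If
an MRD code $\cX\subseteq M_{m',n}(\Fq)$ has a puncturing equivalent to
$\cG_k(V)$, then $\cX$ is equivalent to $\cG_k(V')$ for some $m'$-dimensional
subspace $V'\ge V$.
\end{corollary}

\begin{proof}
Every equivalence of the punctured code is induced by an equivalence of $\cX$. So
we may assume that $\cX$ consists of maps on $V\oplus\Fq^{m'-m}$ whose
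restrictions to $V$ form $\cG_k(V)$. If $|\cX|=N^{k'}$, then by (\ref{mrd}) there
are $N^{\min(k',m)}$ restrictions. Thus $k'=k$, and restriction is a bijection.

By (\ref{mrd}), each of the $m'-m$ remaining rows is an admissible function on
$\cG_k(V)$. By Theorem \ref{nonlin}, after translating $\cX$, these rows are
$f\mapsto f(\gamma_i)$. The $\gamma_i$ are independent modulo $V$, since
otherwise all words of $\cX$ would vanish at a common non-zero vector. Take
$V'=V+\langle\gamma_1,\ldots,\gamma_{m'-m}\rangle$.
\end{proof}

\section{Extending Gabidulin codes of large distance}\label{sec4}

We need the following case of Weil's bound.

\begin{theorem}[Weil; see \cite{mm}]\label{weil}
Suppose that $h\in\Fqn(x)$ has exactly $\ell\ge1$ poles on the projective line
over the algebraic closure, all of them simple. Then
$|\sum_x\psi(h(x))|\le(2\ell-2)\sqrt N$, where $x$ runs over the points of
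$\Fqn\cup\{\infty\}$ that are not poles.
\end{theorem}

For $S\subseteq\Fqn^2$ write $\widehat S(y,z)=\sum_{(u,\gamma)\in S}\psi(yu+z\gamma)$.
For $\lambda_0,\lambda_1\in\Fqn$ with $\lambda_1\ne\lambda_0^Q$, put
\[
\Gamma(\lambda_0,\lambda_1)=\{(u,\gamma)\in\Fqn^*\times\Fqn:
\lambda_1-\gamma^Q=u^{Q-1}(\lambda_0-\gamma)\}.
\]

\begin{lemma}\label{curve}
The set $\Gamma=\Gamma(\lambda_0,\lambda_1)$ has $N-q$ elements, and
$|\widehat\Gamma(y,z)|\le2Q\sqrt N$ for all $(y,z)\ne(0,0)$.
\end{lemma}

\begin{proof}
Write $\lambda_1-\lambda_0^Q=\mu^Q$, so that $\mu\ne0$. For $u\ne0$, define
$x\in\Fqn$ by $\lambda_0-\gamma=ux^Q$. The equation of $\Gamma$ becomes
$\mu=u(x-x^Q)$. Thus $\Gamma$ is parametrized bijectively by
\[
u=\frac{\mu}{x-x^Q},\qquad \gamma=\lambda_0+\mu-\frac{\mu x}{x-x^Q},
\qquad x\in\Fqn\setminus\Fq.
\]
Up to an additive constant, $yu+z\gamma$ equals $\mu(y-zx)/(x-x^Q)$. This
function has $Q-1$ or $Q$ poles, all simple. The sum in Theorem \ref{weil} has at
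most two terms more than ours: one at $\infty$ and possibly one at a point of
$\Fq$. Hence $|\widehat\Gamma(y,z)|\le(2Q-2)\sqrt N+2$.
\end{proof}

These curves detect failures of (\ref{adm}). Let $\Lambda$ be a functional on
$\cL_k$, and let $W$ be a $(k-2)$-dimensional subspace with
$\Delta_\Lambda(P_W)\ne0$. Put $\lambda_0=\Lambda(P_W)$ and
$\lambda_1=\Lambda(P_W^Q)$. Then $\lambda_1\ne\lambda_0^Q$, and we define
\[
\Gamma_W=\{(u,\gamma)\in\Fqn^2:(P_W(u),P_W(\gamma))\in\Gamma(\lambda_0,\lambda_1)\}.
\]
If $(u,\gamma)\in\Gamma_W$, then $u\notin W$, and the polynomial
$f=P_{W+\langle u\rangle}=P_W^Q-P_W(u)^{Q-1}P_W$ satisfies $\Lambda(f)=f(\gamma)$.
Consequently,
\begin{equation}\label{detect}
\text{if $W\le V$ and $\Gamma_W\cap V^2\ne\emptyset$, then $\Lambda$ is not
admissible for $\cG_k(V)$.}
\end{equation}

\begin{theorem}\label{large}
Let $2\le k<m<n$ and $d=m-k+1$. If $4d\ge3n+2r-2$, then every $m$-dimensional
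subspace $V$ of $\Fqn$ is $k$-rigid.
\end{theorem}

\begin{proof}
Let $\Lambda$ be a functional on $\cL_k$ that is not an evaluation. By Lemma
\ref{delta} there is a $(k-2)$-dimensional $W\le V$ with
$\Delta_\Lambda(P_W)\ne0$. Let $\Gamma$ be the corresponding set
$\Gamma(\lambda_0,\lambda_1)$. The subspace $Y=P_W(V)$ has codimension $c=n-d-1$.
By Lemma \ref{curve},
\[
q^{2c}|\Gamma\cap Y^2|=\sum_{y,z\in Y^\perp}\widehat\Gamma(y,z)
\ge N-q-2(q^{2c}-1)Q\sqrt N>N-2q^{2c+r}\sqrt N.
\]
The hypothesis says that $n/2\ge2c+r+1$, so the last expression is non-negative.
Hence $\Gamma_W$ meets $V^2$, and (\ref{detect}) applies.
\end{proof}

\begin{remark}\label{kone}
For $k=1$ there can be other extensions when $d=3n/4$. Let $q$ be odd, let
$4\mid n$, and let $K\subset E\subset\Fqn$ be the subfields of degrees $n/4$ and
$n/2$ over $\Fq$. Choose non-squares $\kappa\in K$ and $\theta\in E$, an element
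$\omega\in\Fqn$ with $\omega^2=\theta$, and an element $\beta\in\Fqn$ of norm
$-\theta\kappa$ over $E$. Put $V=E+\omega K$. No element $x+\omega y$ of $V$ has
norm $-\theta\kappa$, because $\theta(y^2-\kappa)$ is a non-square in $E$. Hence
$\beta a^{|E|}\notin aV$ for all $a\ne0$. So $ax\mapsto\beta a^{|E|}$ is an
admissible function on $\cG_1(V)$, and it is not an evaluation.
\end{remark}

\section{Extending Gabidulin codes on random subspaces}\label{sec5}

When $d$ is small, the estimate of Lemma \ref{curve} does not force a single
curve to meet $V^2$. We shall use many of the sets $\Gamma_W$ together.

\begin{lemma}\label{family}
Let $t=j+2$, let $\Lambda$ be a functional on $\cL_t$, and let $W$ be a
$j$-dimensional subspace with $\Delta_\Lambda(P_W)\ne0$.
\begin{itemize}
\item[i)] We have $\bigl||\Gamma_W|-N\bigr|\le2q^{2j}Q\sqrt N$, and
$|\widehat\Gamma_W(y,z)|\le2q^{2j}Q\sqrt N$ for $(y,z)\ne(0,0)$.
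\item[ii)] If $W'\ne W$ is another such subspace, then
$|\Gamma_W\cap\Gamma_{W'}|\le Q^{2t-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Gamma=\Gamma(\lambda_0,\lambda_1)$ be as in the definition of $\Gamma_W$.
Fourier inversion for the indicator function of $\Gamma$ gives
\[
\widehat\Gamma_W(y,z)=\sum_{P_W^*(y')=y,\ P_W^*(z')=z}\widehat\Gamma(y',z').
\]
There are at most $q^{2j}$ terms, and the term $\widehat\Gamma(0,0)=N-q$ occurs
exactly when $(y,z)=(0,0)$. So i) follows from Lemma \ref{curve}.

The set $\Gamma_W$ lies on the plane curve
\[
Z_W:\quad \lambda_1-P_W(\gamma)^Q=P_W(u)^{Q-1}(\lambda_0-P_W(\gamma)),
\]
of degree $Q^{t-1}$. Since $\FQ$ and $\Fqn$ are linearly disjoint over $\Fq$, the
roots of $P_W$ in the algebraic closure form the $\FQ$-span of $W$.

Let $F$ be a finite field containing $\FQ$ and $\Fqn$. The proof of i) applies
with $(F,\FQ,1)$ in place of $(\Fqn,\Fq,r)$. It shows that $Z_W$ has
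$|F|+O(\sqrt{|F|})$ points over $F$ with $P_W(u)\ne0$. Only finitely many
geometric points of $Z_W$ have $P_W(u)=0$. Let $F$ grow through fields over which
all components of $Z_W$ are defined. The Lang--Weil estimate \cite{lw} gives
$|F|+O(\sqrt{|F|})$ points on each absolutely irreducible component, so there is
exactly one.

The line $u=0$ meets $Z_W$ in a coset of the $\FQ$-span of $W$, and this span
meets $\Fqn$ in $W$. Therefore $Z_W\ne Z_{W'}$, and ii) follows from B\'ezout's
theorem.
\end{proof}

The next proposition is the main estimate of the paper. The term $b^2/2$ in the
exponent is what allows us to treat all functionals at once, and later all
subspaces of small codimension.

\begin{proposition}\label{rare}
Let $j,a,b,D$ be positive integers and put $t=j+2$. Suppose that
\[
j(a-j-1)\ge n,\qquad 4rt+4\le b\le n/6,\qquad a+3b\le D<n.
\]
Then the proportion of $D$-dimensional subspaces of $\Fqn$ that are not $t$-rigid
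is at most $4q^{\,tn-b^2/2}$.
\end{proposition}

\begin{proof}
Put $w=rt$, so that $Q^t=q^w$. Fix a functional $\Lambda$ on $\cL_t$ that is not
an evaluation. Choose $D$ elements of $\Fqn$ independently at random, and let $V$
be their span. We show that
\begin{equation}\label{goal}
\Pr\bigl(\dim V=D\text{ and $\Lambda$ is admissible for $\cG_t(V)$}\bigr)
\le q^{-b^2/2}.
\end{equation}
This is enough, because $\dim V=D$ with probability greater than $1/4$, the
subspace $V$ is then uniformly distributed, and there are only $q^{tn}$
functionals. We reveal the random elements in three rounds.

\medskip
{\em First round.} Let $V_0$ be the span of the first $a$ elements. We may assume
that $\dim V_0=a$, and we fix $V_0$. By Lemma \ref{delta}, the number of
$j$-dimensional $W\le V_0$ with $\Delta_\Lambda(P_W)\ne0$ is at least
\[
2^{-j}q^{aj-j^2}\ge q^{j(a-j-1)}\ge N.
\]
Choose a set $\cW$ of exactly $N$ of them. Since $4q^{2j}Q\le q^{2w}\le\sqrt N$,
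Lemma \ref{family} gives $|\Gamma_W|\ge N/2$ for $W\in\cW$. Define a function on
$\Fqn^2$ by
\[
\nu=\sum_{W\in\cW}\frac{N}{|\Gamma_W|}\,\mathbf 1_{\Gamma_W}.
\]
Its mean is $1$. By (\ref{detect}), $\Lambda$ is not admissible if $\nu$ is
non-zero somewhere on $V^2$. Let
\[
\rho(y,z)=\Bigl|N^{-2}\sum_{u,\gamma}\nu(u,\gamma)\psi(yu+z\gamma)\Bigr|^2.
\]
Lemma \ref{family} i) gives
\begin{equation}\label{atom}
\rho(y,z)\le q^{4w-n}\quad\text{for }(y,z)\ne(0,0).
\end{equation}
Parseval's identity and Lemma \ref{family} ii) give
\begin{equation}\label{mass}
\sum_{y,z}\rho(y,z)
=\sum_{W,W'\in\cW}\frac{|\Gamma_W\cap\Gamma_{W'}|}{|\Gamma_W|\,|\Gamma_{W'}|}
\le2+4Q^{2t-2}\le q^{2w+1}.
\end{equation}

\medskip
{\em Second round.} Let $V_1$ be the span of the next $b$ elements, and let $M$
be the sum of $\rho(y,z)$ over the non-zero pairs $(y,z)\in(V_1^\perp)^2$. A
fixed subspace of dimension $h$ lies in $V_1^\perp$ with probability $q^{-bh}$.
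Therefore
\[
\E(M^b)=\sum_{(y_1,z_1),\ldots,(y_b,z_b)\ne(0,0)}
q^{-b\dim\langle y_1,z_1,\ldots,y_b,z_b\rangle}\prod_{i=1}^b\rho(y_i,z_i).
\]
Sum over the pairs one at a time, beginning with the last. At most $q^{4b}$ pairs
have both entries in the span of the entries of the preceding pairs; to these we
apply (\ref{atom}). Every other pair increases the dimension by at least one; to
these we apply (\ref{mass}). As $5b+2w\le n$ and $2w+2\le b/2$, we obtain
\begin{equation}\label{moment}
\E(M^b)\le\bigl(q^{4b+4w-n}+q^{2w+1-b}\bigr)^b\le q^{(2w+2-b)b}\le q^{-b^2/2}.
\end{equation}

\medskip
{\em Third round.} Fix $V_1$. For $x\in\Fqn^2$, let $\bar\nu(x)$ be the average
of $\nu$ over the coset $x+V_1^2$. The function $\bar\nu$ has mean $1$ and, by
Parseval's identity, variance $M$. By Chebyshev's inequality it vanishes at a
random point with probability at most $M$.

Group the next $2b$ elements into $b$ independent random points
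$x_1,\ldots,x_b$ of $\Fqn^2$. Each coset $x_i+V_1^2$ lies in $V^2$. So $\Lambda$
can be admissible only if $\bar\nu(x_i)=0$ for every $i$, and this has
probability at most $M^b$. Taking the expectation over $V_1$ and using
(\ref{moment}) proves (\ref{goal}).
\end{proof}

We can now locate the threshold for a random evaluation space. Part ii) below is
a count of the kind used in \cite{nhrr}.

\begin{theorem}\label{threshold}
Let $2\le k<m<n$ and $d=m-k+1$.
\begin{itemize}
\item[i)] For each $0<\varepsilon\le1$ there is a constant $C$, depending only on
$\varepsilon$, with the following property. If
\[
(k-2)d\ge(1+\varepsilon)n,\qquad d^3\ge Cn^2,\qquad d^2\ge Crn,
\]
then all but a proportion at most $q^{-n}$ of the $m$-dimensional subspaces of
$\Fqn$ are $k$-rigid.
\item[ii)] If $kd\le n-3$, then no $m$-dimensional subspace of $\Fqn$ is
$k$-rigid.
\end{itemize}
\end{theorem}

\begin{proof}
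i) Put
\[
j=\lceil(1+\varepsilon)n/d\rceil,\quad t=j+2,\quad
b=\lfloor\varepsilon d/12\rfloor,\quad a=d-3b,\quad D=d+t-1.
\]
Then $t\le k$, $t\le5n/d$, $b\le n/6$ and $a+3b\le D\le m$. If $C$ is large
enough, we also have $b\ge\varepsilon d/13$ and
\[
4rt+4\le24rn/d\le b,\qquad (t+2)n+2\le9n^2/d\le b^2/2.
\]
In particular $j+1\le b$, so $a-j-1\ge d-4b\ge(1-\varepsilon/2)d$. Hence
$j(a-j-1)\ge(1+\varepsilon)(1-\varepsilon/2)n\ge n$. By Proposition \ref{rare},
the proportion $\beta$ of $D$-dimensional subspaces that are not $t$-rigid is at
most $N^{-2}$.

Put $e=k-t$. Choose at random an $m$-dimensional subspace $V$, then an
$e$-dimensional $U\le V$, then $c\in\Fqn^*$. The polynomial $f=cP_U$ is uniform
among the elements of $\cL_{e+1}$ of rank $n-e$. By (\ref{adj}), each subspace of
codimension $e$ is the image of exactly $N-1$ of these elements. Given $f$, the
space $f(V)$ is uniform among the $D$-dimensional subspaces of the image of $f$.
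It follows that $cP_U(V)$ is uniform among all $D$-dimensional subspaces of
$\Fqn$.

Thus $P_U(V)$ fails to be $t$-rigid with probability $\beta$. By Lemma
\ref{descent}, $V$ fails to be $k$-rigid with probability at most
$N\beta\le1/N$.

\medskip
ii) There are fewer than $4q^{(k-1)d}$ subspaces $W$ in (\ref{adm}), and each of
them excludes $q^dN^{k-1}$ functionals. So fewer than $4q^{kd}N^{k-1}\le N^k/2$
functionals are not admissible. Only $N\le N^k/2$ functionals are evaluations.
\end{proof}

\section{Extending Gabidulin codes of arbitrary rate}\label{sec6}

By Lemma \ref{descent}, one subspace that is not rigid gives rise to many others.
When its codimension is small, there are more of them than Proposition
\ref{rare} allows.

\begin{theorem}\label{main}
Let $2\le k<m<n$ and $d=m-k+1$. Suppose that
\[
d\ge17n^{2/3}\qquad\text{and}\qquad\max\{n-m,\,3r\}\le\frac{d^2}{200n}.
\]
Then every $m$-dimensional subspace of $\Fqn$ is $k$-rigid.
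\end{theorem}

\begin{proof}
Put
\[
s=n-m,\quad a=b=\lfloor d/6\rfloor,\quad j=\lceil2n/b\rceil,\quad t=j+2.
\]
From $n\ge d\ge17n^{2/3}$ we get $d\ge17^3$, and so $d/7\le b\le n/6$. The
hypotheses now give
\begin{equation}\label{numbers}
b^3\ge12n^2,\qquad b^2\ge4sn,\qquad b^2\ge12rn.
\end{equation}
Moreover $t\le2n/b+3\le5n/(2b)$, whence $4rt+4\le11rn/b\le b$. In particular
$t\le b/4\le n/24$ and $j(a-j-1)\ge jb/2\ge n$.

If $k<t$, then $n-d=s+k-1\le n/200+n/24$. Since $r\le n/600$, Theorem
\ref{large} applies.

Assume now that $k\ge t$, and put $e=k-t$ and $D=m-e=d+t-1$. Let $\beta$ be the
proportion of $D$-dimensional subspaces that are not $t$-rigid. By
(\ref{numbers}),
\[
(t+1)n+4\le2n^2/b+4n+4<3n^2/b\le b^2/4\qquad\text{and}\qquad sn\le b^2/4.
\]
Proposition \ref{rare} therefore yields
\begin{equation}\label{upper}
\beta\le4q^{\,tn-b^2/2}<\tfrac14\,q^{-(s+1)n}.
\end{equation}

Suppose that some $m$-dimensional $V$ is not $k$-rigid. By Lemma \ref{descent},
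there are at least $q^{eD-n}$ subspaces $U\le V$ of dimension $e$ for which
$P_U(V)$ is not $t$-rigid.

We bound the number of $U$ that give the same image $Y$. The space $Y^\perp$ has
dimension $s+e\ge e+1$, so it contains independent elements
$\xi_0,\ldots,\xi_e$. If $P_U(V)=Y$, then $P_U^*(\xi_i)\in V^\perp$ for every
$i$. By (\ref{adj}), these $e+1$ values determine $P_U\in\cL_{e+1}$. Hence at
most $q^{s(e+1)}$ subspaces $U$ give the image $Y$.

There are fewer than $4q^{D(s+e)}$ subspaces of dimension $D$ in $\Fqn$. Thus
\[
\beta\ge\frac{q^{eD-n-s(e+1)}}{4q^{D(s+e)}}
=\tfrac14\,q^{-n-s(m+1)}\ge\tfrac14\,q^{-(s+1)n}.
\]
This contradicts (\ref{upper}).
\end{proof}

For $r=1$ the condition $3r\le d^2/(200n)$ follows from $n\ge d\ge17n^{2/3}$.
Combining Corollary \ref{recover} with Theorems \ref{large} and \ref{main}, we
obtain our answer to the question in the Introduction.

\begin{corollary}\label{answer}
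Let $\cX$ be any $(n,n,q;n-k+1)$-MRD code, linear or not, and let $2\le k<m<n$.
Suppose that $n,m,k,r$ satisfy the hypotheses of Theorem \ref{large} or of
Theorem \ref{main}. If some puncturing of $\cX$ with $m$ rows is equivalent to a
generalized Gabidulin code with parameter $r$, then $\cX$ is equivalent to
$\cG_k(\Fqn)$.
\end{corollary}

\begin{remark}
Take $r=1$, fix $R<1$, and let $2\le k\le Rn$ and $n-m\le(1-R)^2n/250$. Then
$d\ge\frac{249}{250}(1-R)n$, so $d^2/(200n)\ge(1-R)^2n/250$. For large $n$ we
also have $d\ge17n^{2/3}$. Hence Corollary \ref{answer} contains the first
statement of the abstract.
\end{remark}

\begin{remark}
Some restriction on $n-m$ is necessary in Theorem \ref{main}. Let $V$ lie in a
proper subfield $K$ of $\Fqn$ containing $\Fq$, as it does in \cite{cs}, and let
$\theta\notin K$. For $W\le V$, the polynomial $P_W$ has its coefficients in $K$,
and its coefficient of $x$ is not zero. By (\ref{adm}), the functional
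$\sum_ia_ix^{Q^i}\mapsto\theta a_0$ is admissible; compare the subfield twists of
\cite{prs}. So such a $V$ is not $k$-rigid for any $k\ge2$, and this can happen
with $m=n/2$.

We have not determined whether every $V$ with $m\ge(1/2+\varepsilon)n$ is rigid
at each fixed rate. The ranges in which $d$ is small compared with $n^{2/3}$, or
$r$ is close to $n/2$, also remain open.
\end{remark}

\end{document}
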